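\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Lav}{\mathbb L}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\pistol}{0^{\mathparagraph}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\DeclareMathOperator{\Sacks}{Sacks}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Ult}{Ult}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ro}{ro}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rd}{read}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title{Preserving and destroying generically strong cardinals}
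\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cody and Cox showed that the generic strongness and the ideal strongness of $\omega_1$ survive the addition of Cohen subsets of $\omega_1$. We extend this to every countably compact poset each of whose new $\mathfrak c$-sequences of ordinals lies in a subextension by a poset of size at most $\mathfrak c$. Neither hypothesis can be omitted, even for countably closed $\omega_2$-c.c.\ posets. At larger successor cardinals the theorem holds under internal approachability alone, and it can fail without it. We also settle the question of Cody and Cox about products of generalized Sacks forcing: $\Sacks(\omega_1,\theta)$ provably preserves ideal strongness exactly when $\theta$ is countable, although after adding one Cohen subset of $\omega_1$ it does so for all $\theta$. The counterexamples are obtained from one strong cardinal.
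\end{abstract}

\subjclass[2020]{Primary 03E35; Secondary 03E55, 03E45}
\keywords{generic large cardinals, strong cardinal, ideal extender, indestructibility, Sacks forcing}

\maketitle

\section{Introduction}

A successor cardinal can be the critical point of an elementary embedding $j:V\to M$ with $M$ transitive, provided that $j$ is defined in a set-generic extension of $V$. We call such a $j$ a \emph{generic embedding}, and its critical point $\kappa$ \emph{generically measurable}. Following Claverie \cite{Cl}, $\kappa$ is \emph{generically strong} if any given set of ordinals $A\in V$ can be put into $M$. It is \emph{ideally strong} if the embeddings can be taken to be generic ultrapowers by precipitous ideal extenders. As in \cite[\S2]{CC}, we understand both notions to include the usual requirement $j(\kappa)>\sup A$. See \cite{AS} for a general account of such properties.

The indestructibility theorems of Laver \cite{La} for supercompact cardinals, and of Gitik and Shelah \cite{GS} for strong cardinals, need a preparatory forcing. Their generic counterparts often do not. Every proper poset preserves the generic supercompactness of $\omega_1$, by Foreman \cite{Fo}, and its generic extendibility, by Usuba \cite{Us}. A strongness embedding need not supply master conditions, and the corresponding theorem is much narrower.

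\begin{theorem}[Cody--Cox \cite{CC}]\label{thm:CC}
For every $\theta$, the poset $\Add(\omega_1,\theta)$ preserves the generic strongness and the ideal strongness of $\omega_1$.
\end{theorem}

They derive this from a theorem about $\Add(\kappa,\theta)$ for $\kappa=\mu^+$ which has three further hypotheses: $2^{<\kappa}=\kappa$, the target models are closed under ${<}\mu$-sequences, and the sets $H_\lambda^V$ are internally approachable in the target models. They ask which other posets preserve the generic or ideal strongness of $\omega_1$, whether $\Sacks(\omega_1,\theta)$ is one of them, and whether the closure hypothesis can be removed \cite[Questions 1--3]{CC}. The obstruction they point out is the collapse of $\omega_2$.

Our main theorem replaces Cohen forcing by a class of posets, and keeps only the approachability hypothesis. We indicate that hypothesis by the words ``on $\IA$'' (Definition \ref{def:witness}). It is vacuous at $\omega_1$.

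\begin{definition}
Let $\kappa$ be a successor cardinal and $\nu=2^{<\kappa}$. A poset $\P$ is \emph{${<}\kappa$-compact} if each of its centered subsets of size less than $\kappa$ has a lower bound. It is \emph{locally small} if, whenever $g\subseteq\P$ is generic, each function from $\nu$ to the ordinals in $V[g]$ belongs to some $V[c]$, where $c\in V[g]$ is $V$-generic for a poset of size at most $\nu$ in $V$.
\end{definition}

\begin{theorem}\label{thm:main}
If a successor cardinal $\kappa$ is generically strong on $\IA$, then it remains so after any ${<}\kappa$-compact, locally small forcing. The same holds for ideal strongness on $\IA$.
\end{theorem}

The poset $\Add(\kappa,\theta)$ is ${<}\kappa$-compact, and it is locally small by the $\nu^+$-c.c. So the third question of \cite{CC} has a positive answer. The theorem also applies to every ${<}\kappa$-compact poset which is strongly proper for stationarily many models $X\supseteq\nu$ of size $\nu$. When $\nu=\kappa$, Easton's lemma shows that it applies to all set-length Easton products of Cohen forcings at regular cardinals $\geq\kappa$.

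Let $\Sacks(\omega_1,\theta)$ be the product, with supports of size at most $\omega_1$, of $\theta$ copies of Kanamori's perfect-set forcing at $\omega_1$ \cite{Ka}.

\begin{theorem}\label{thm:sacks}
Suppose $\omega_1$ is generically strong.
\begin{enumerate}
\item It remains so after forcing with $\Sacks(\omega_1,\theta)$ for countable $\theta$.
\item In the extension by $\Add(\omega_1,1)$, its generic strongness is indestructible by $\Sacks(\omega_1,\theta)$ for every $\theta$.
\end{enumerate}
The same holds for ideal strongness.
\end{theorem}

One might hope that every countably closed, cardinal preserving poset preserves the generic strongness of $\omega_1$. This is false, and the restrictions in Theorems \ref{thm:main} and \ref{thm:sacks} are all needed.

\begin{theorem}\label{thm:sharp}
Each of the following is consistent relative to a strong cardinal.
\begin{enumerate}
\item GCH holds, $\omega_1$ is ideally strong, and there are two countably closed $\omega_2$-c.c.\ posets, one ${<}\omega_1$-compact and the other locally small, each of which forces that $\omega_1$ is not generically measurable.
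\item $2^{\omega_1}=\omega_2$, the cardinal $\omega_2$ is generically strong, and $\Add(\omega_2,1)$ forces that it is not generically measurable.
\item $\omega_1$ is ideally strong, and for every uncountable $\theta$ the poset $\Sacks(\omega_1,\theta)$ forces that it is not generically strong.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:sacks} and \ref{thm:sharp}(3) settle the second question of \cite{CC} for all $\theta$. Sections \ref{sec:compact} and \ref{sec:fusion} contain the lifting arguments, Section \ref{sec:ideal} passes from generic to ideal strongness, and Section \ref{sec:destroy} constructs the counterexamples. The theorems are deduced in Section \ref{sec:proofs}.

\section{Preliminaries}

\subsection{Ideal Extenders}

A $(\kappa,\Lambda)$-ideal extender is a coherent, potentially normal system $F$ of $\kappa$-complete filters $F_a$ on $[\kappa]^{|a|}$, for $a\in[\Lambda]^{<\omega}$. The associated poset $\E_F$ has a condition for each pair $(a,x)$ with $x\in F_a^+$, and it adds an extender over $V$. The system is \emph{precipitous} if the ultrapower by this extender is forced to be well-founded. Full definitions are in \cite[Chapter 4]{Cl}. We will only need the following part of the duality theory of \cite{Fo,CC}.

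\begin{lemma}[{\cite[\S4.1]{CC}}]\label{lem:derived}
Suppose $\R$ forces that $\dot E$ is a normal $(\kappa,\Lambda)$-extender over $V$, with $\dot E_a$ an ultrafilter on $[\kappa]^{|a|}$. Then the pairs $(a,x)$ which are forced into $\dot E$ form an ideal extender $F$, and the map $(a,x)\mapsto\llbracket(a,x)\in\dot E\rrbracket$ from $\E_F$ to $\ro(\R)$ preserves order and incompatibility.
\end{lemma}

If this map has dense range, then the extenders added by $\E_F$ are exactly the interpretations of $\dot E$.

\subsection{Internal Approachability}

Let $\kappa=\mu^+$ and $\nu=2^{<\kappa}=|H_\kappa|$. The letter $\lambda$ denotes a regular cardinal above $\nu$.

\begin{definition}\label{def:witness}
A generic embedding $j:V\to M$ with critical point $\kappa$ is a \emph{$\lambda$-witness} if $M$ contains a continuous increasing sequence $z=\langle N_i:i<\mu\rangle$ with union $H_\lambda^V$, such that every proper initial segment of $z$ is in $V$ and $|N_i|^V<\mu$ for all $i$. It is \emph{reduced} if $z$ can be chosen so that
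\[M=\{j(f)(z):f\in V,\ \dom(f)=H_\kappa\}.\]
We call $\kappa$ \emph{generically strong on $\IA$} if there are $\lambda$-witnesses for all $\lambda$. We call it \emph{ideally strong on $\IA$} if for each $\lambda$ there is a precipitous ideal extender whose generic ultrapowers are $\lambda$-witnesses.
\end{definition}

\begin{remark}
These are the notions ``on $\IA_\mu$'' of \cite[\S2.2]{CC} with the requirement ${}^{<\mu}M\subseteq M$ deleted. As in Claverie's definition, we do not prescribe the length of the extender. We allow $\mu$ to be singular. For $\kappa=\omega_1$, being a $\lambda$-witness just means that $H_\lambda^V$ is a countable set of $M$, so we recover generic and ideal strongness. Note that a $\lambda$-witness is also a witness for all smaller $\lambda$.
\end{remark}

\begin{lemma}\label{lem:basic}
Let $j:V\to M$ be a $\lambda$-witness.
\begin{enumerate}
\item There is a reduced $\lambda$-witness in the same extension.
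\item If $Y\in H_\lambda$ and $|Y|\leq\nu$, then $j\res Y\in M$.
\item If $\P\in H_\lambda$ is ${<}\kappa$-closed and $p\in\P$, then $M$ contains a $V$-generic filter $g\subseteq\P$ with $p\in g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (2) and (3) follow the corresponding arguments in \cite{CC}.

(1) The transitive closure of $z$ has size $\mu$ in $M$, so $z\in j(H_\kappa)$. The elementary substructure $\{j(f)(z):f\in V,\ \dom(f)=H_\kappa\}$ of $M$ includes $\mu\cup\{z\}$, and hence this transitive closure. Its collapse therefore fixes $z$.

(2) Take a surjection $e:H_\kappa\to Y$ in $V$. Both $e$ and $j(e)$ are in $M$, and $j(e(u))=j(e)(u)$ for $u\in H_\kappa^V$.

(3) Fix a well-order of $\P$ in $H_\lambda$. In $M$, let $p_i$ be the first condition which is below $p$ and all earlier $p_{i'}$, and lies in every dense open subset of $\P$ belonging to $N_i$. The recursion through stage $i$ uses only $z\res(i+1)$. It can therefore be run in $V$, where closure shows that $p_i$ exists. The $p_i$ generate the required filter.
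\end{proof}

Reduced witnesses are ultrapowers, so by (1) the existence of a $\lambda$-witness is a first-order statement.

\begin{lemma}\label{lem:transfer}
Let $\P$ be ${<}\kappa$-closed. Suppose that for each $p\in\P$ and all large $\lambda$, some generic extension of $V$ has a $\lambda$-witness $j:V\to M$, a $V$-generic $g\subseteq\P$ with $p\in g\in M$, and an $M$-generic $h\subseteq j(\P)$ with $j[g]\subseteq h$. Then $\P$ forces that $\kappa$ is generically strong on $\IA$.
\end{lemma}

\begin{proof}
By the intermediate model theorem, the lift $j:V[g]\to M[h]$ is a generic embedding of $V[g]$. The sequence $\langle N_i[g]:i<\mu\rangle$ shows that it is a $\lambda$-witness for $V[g]$. So for each $\lambda$, densely many conditions force that a $\lambda$-witness exists.
\end{proof}

\subsection{The Core Model}\label{sec:K}

Only Section \ref{sec:destroy} uses inner model theory. Suppose that $\pistol$ does not exist, and let $K$ be Jensen's core model for non-overlapping extenders. Below, an extender \emph{of $K$} is a total extender on the $K$-sequence, and $o(\delta)$ is the order type of those with critical point $\delta$. We use the following standard facts; see \cite[Chapters 7 and 8]{Ze}.
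\begin{enumerate}
\item[(K1)] $K$ is iterable, satisfies GCH, and is unchanged by set forcing.
\item[(K2)] Let $E$ be an extender of $K$ with critical point $\delta$. The extenders of $\Ult(K,E)$ with critical point $\delta$ are those of $K$ which precede $E$. The generators of $E$ lie below every measurable cardinal of $\Ult(K,E)$ above $\delta$. Also $o(\alpha)<\delta$ for all $\alpha<\delta$.
\item[(K3)] Every elementary embedding of $K$ into a transitive class is the map of a linear iteration, by total extenders from the sequences of the successive models, with strictly increasing critical points.
\end{enumerate}
If there is a strong cardinal, then some inner model satisfies ``$\pistol$ does not exist, $V=K$, and there is a strong cardinal''.

\section{Lifting generic embeddings using compactness}\label{sec:compact}

The surgery argument of \cite{CC} repairs a generic filter by flipping bits. In general no such automorphisms are available, so we force directly with the conditions which need no repair.

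\begin{theorem}\label{thm:liftcompact}
Let $j:V\to M$ be a reduced $\lambda$-witness, let $\P\in H_\lambda$ be ${<}\kappa$-compact and locally small, and let $g\in M$ be $V$-generic for $\P$. Then in a further generic extension there is an $M$-generic $h\subseteq j(\P)$ with $j[g]\subseteq h$.
\end{theorem}

\begin{proof}
We first extract what is needed from local smallness.

\begin{claim}\label{claim:reduce}
Let $\langle A_u:u\in H_\kappa\rangle\in V$ be a sequence of maximal antichains of $\P$. There is $Y\subseteq\P$ in $V$, of size at most $\nu$, with the following property. For each $p\in g$ there is $\bar p\in g\cap Y$ such that every member of $\bigcup_uA_u$ which is compatible with $\bar p$ is compatible with $p$.
\end{claim}

\begin{proof}
By local smallness there are a poset $\mathbb C$ of size at most $\nu$, a $\mathbb C$-name $\tau$, a $\P$-name $\dot c$, and $p_0\in g$ forcing that $\dot c$ is $V$-generic for $\mathbb C$ and that $\tau^{\dot c}(u)$ is the element of $A_u\cap\dot g$ for each $u$. Let $c=\dot c^g$. In $V[g]$, choose for each $b\in c$ some $p_b\in g$ below $p_0$ which forces $b\in\dot c$. By local smallness again, the map $b\mapsto p_b$ lies in a $\nu^+$-c.c.\ extension of $V$. So its range is covered by a set $Y\subseteq\P$ in $V$ of size at most $\nu$.

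Let $p\in g$; we may assume $p\leq p_0$. The set $I=\{b\in\mathbb C:p\Vdash b\notin\dot c\}$ is in $V$ and is disjoint from $c$. Hence some $b\in c$ has no extension in $I$. Put $\bar p=p_b$. If $a\in A_u$ is compatible with $\bar p$, then some $b'\leq b$ forces $\tau(u)=a$. Since $b'\notin I$, some extension of $p$ forces $b'\in\dot c$, and thus forces $a\in\dot g$. So $a$ is compatible with $p$.
\end{proof}

Let $\R$ be the set of $r\in j(\P)$ which are compatible with $j(p)$ for all $p\in g$. This set need not be in $M$. We show that $D\cap\R$ is dense in $\R$ whenever $D\in M$ is dense open in $j(\P)$.

Let $r\in\R$. Write $r=j(f)(z)$ and $D=j(d)(z)$, where each $f(u)$ is in $\P$ and each $d(u)$ is dense open. In $V$, choose maximal antichains $A_u\subseteq d(u)$ whose members are either below $f(u)$ or incompatible with it. Let $Y$ be given by Claim \ref{claim:reduce}. By Lemma \ref{lem:basic}(2), the set $\{r\}\cup j[g\cap Y]$ belongs to $M$, where it has size at most $\mu$. It is centered because $r\in\R$. By compactness it has a lower bound $r'$.

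Take $a\in j(A)_z$ compatible with $r'$. Then $a\in D$ and $a\leq r$. Given $p\in g$, let $\bar p$ be as in the claim. Since $r'\leq j(\bar p)$, the condition $a$ is compatible with $j(\bar p)$. By elementarity it is compatible with $j(p)$. Thus $a\in\R$, as required.

A generic filter on $\R$ therefore generates an $M$-generic filter $h$ on $j(\P)$. For $p\in g$, every member of $h$ is compatible with $j(p)$, and so $j(p)\in h$.
\end{proof}

\section{Lifting generic embeddings using fusion}\label{sec:fusion}

In this section $\kappa=\omega_1^V$. We adapt the tuning fork method of Friedman and Thompson \cite{FT}. The difficulties are that the trees have uncountable levels, that $\diamondsuit$ may fail, and that $M$ need not be generated by $\kappa$.

\subsection{Perfect trees}

A nonempty tree $T\subseteq2^{<\omega_1}$ is \emph{perfect} if each node has a splitting extension, and both $T$ and its set of splitting nodes are closed under unions of increasing $\omega$-sequences. A condition in $\Sacks(\omega_1,\theta)$ is a partial function of size at most $\omega_1$ from $\theta$ to the perfect trees. We write $x_i\in2^{\omega_1}$ for the generic branch at coordinate $i$.

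For countable $F\subseteq\dom(p)$, write $q\leq_{F,\delta}p$ if $q\leq p$ and, for each $i\in F$, the trees $q(i)$ and $p(i)$ have the same nodes of length at most $\delta+1$. We use two basic facts from \cite{Ka}, neither of which needs $\diamondsuit$. First, the coordinatewise intersection of a descending $\omega$-sequence is a condition. Second, suppose that $\langle p_\delta:\delta<\omega_1\rangle$ is formed by intersection at limits, and that $p_{\delta+1}\leq_{F_\delta,\delta}p_\delta$, where the $F_\delta$ increase continuously to $\bigcup_\delta\dom(p_\delta)$. Then its intersection $q$, the \emph{fusion}, is a condition, and $q\leq_{F_\delta,\delta}p_\delta$ for all $\delta$.

Say that $\sigma:F\to2^\delta$ \emph{fits} $p$ if $\sigma(i)\cat0\in p(i)$ for all $i\in F$. In that case $p|\sigma$ is obtained by keeping, for $i\in F$, only the nodes of $p(i)$ comparable with $\sigma(i)\cat0$.

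\begin{lemma}\label{lem:step}
Let $\Sigma$ be a set of functions $F\to2^\delta$ which fit $p$, and let $D_\sigma$ be dense open for $\sigma\in\Sigma$. Suppose either that $\Sigma$ is countable, or that $F=\theta$ and distinct members of $\Sigma$ differ at every coordinate. Then there is $q\leq_{F,\delta}p$ with $q|\sigma\in D_\sigma$ for all $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
To treat one $\sigma$, choose $r\leq p|\sigma$ in $D_\sigma$. For $i\in F$, replace the cone of $p(i)$ above $\sigma(i)\cat0$ by that of $r(i)$, and outside $F$ copy $r$. In the first case treat the members of $\Sigma$ in turn and intersect. In the second case the cones involved are pairwise disjoint and there are no coordinates outside $F$, so all replacements can be made at once.
\end{proof}

We write information into the generic branches by means of a Bernstein coloring. For related coding with perfect trees, used to add $\diamondsuit$, see \cite{MS}.

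\begin{lemma}\label{lem:color}
There is a coloring $b:2^{<\omega_1}\to H_{\omega_1}$ such that for each perfect $T$, club many $\alpha<\omega_1$ are \emph{rich for $T$} in the following sense. Every $u\in H_{\omega_1}$ is the color of a node of $T$ of length $\alpha$ whose proper initial segments have colors of rank less than $\alpha$.
\end{lemma}

\begin{proof}
Consider systems $\langle t_s:s\in2^{<\omega}\rangle$ in $2^{<\omega_1}$ in which $t_{s\cat0}$ and $t_{s\cat1}$ are incomparable extensions of $t_s$. There are $\mathfrak c$ such systems, each has $\mathfrak c$ limits $\bigcup_nt_{y\res n}$, and there are $\mathfrak c$ colors. By recursion, choose $b$ so that every system has limits of every color. Let $N\prec H_\chi$ be countable, with $\chi$ large and $T,b\in N$, and let $\alpha=N\cap\omega_1$. There is a system in $T\cap N$ all of whose limits have length $\alpha$. The proper initial segments of these limits, and their colors, belong to $N$. So $\alpha$ is rich for $T$.
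\end{proof}

\subsection{Lifting through products}

Call a witness $j:V\to M$ \emph{normal} if $M=\{j(f)(\kappa):f\in V\}$.

\begin{theorem}\label{thm:liftsacks}
Let $p\in\P=\Sacks(\omega_1,\theta)\in H_\lambda$, with $\theta>0$, and let $j:V\to M$ be a $\lambda$-witness. Suppose either that $j$ is normal, or that $j$ is reduced and $\theta$ is countable. Then there are a $V$-generic $g\in M$ containing $p$ and an $M$-generic $h\subseteq j(\P)$ with $j[g]\subseteq h$.
\end{theorem}

\begin{proof}
First let $g\in M$ be any $V$-generic filter. For $q\in g$, define $\sigma_q$ on $j[\dom(q)]$ by $\sigma_q(j(i))=x_i$. Then $\sigma_q\in M$ by Lemma \ref{lem:basic}(2). In $M$, the sequence $x_i$ is the union of a countable chain of splitting nodes of $j(q(i))$, so it is itself a splitting node. Hence $\sigma_q$ fits $j(q)$. The conditions $q^*=j(q)|\sigma_q$ form a directed set, and $q^*\leq j(q)$. It suffices to choose $g$ so that each dense open $D\in M$ contains some $q^*$.

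\emph{Suppose $j$ is normal.} Take any $g\ni p$ given by Lemma \ref{lem:basic}(3). The set $H_\lambda^{V[g]}$ is countable in $M$. Write it as $j(a)(\kappa)$, with each $a(\delta)$ countable, and write $D=j(d)(\kappa)$, with each $d(\delta)$ dense open.

In $V$, below any given condition, build a fusion sequence $\langle p_\delta:\delta<\omega_1\rangle$. Along the way use bookkeeping to choose $v(\delta)\in\dom(p_\delta)$ so that $v$ enumerates $\bigcup_\delta\dom(p_\delta)$, and put $F_\delta=v[\delta]$. At stage $\delta$ apply Lemma \ref{lem:step}, with the dense set $d(\delta)$, to the countably many $\sigma:F_\delta\to2^\delta$ which fit $p_\delta$ and satisfy $\sigma\circ(v\res\delta)\in a(\delta)$. By density, $g$ contains the fusion $q$ of such a sequence. Now $j(v)[\kappa]=j[\dom(q)]$, and
\[\sigma_q\circ(j(v)\res\kappa)=\langle x_{v(\alpha)}:\alpha<\kappa\rangle\in H_\lambda^{V[g]}=j(a)(\kappa).\]
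By elementarity, $q^*\in j(d)(\kappa)=D$.

\emph{Suppose $j$ is reduced and $\theta$ is countable.} We may assume that all conditions have domain $\theta$. Let $y\in2^\omega\cap M$ code $z$, so that every element of $M$ has the form $j(f)(y)$. We choose $g$ so that each $x_i$ codes $y$.

In $V$, fix surjections $e_\delta:\omega\to\delta$ for $0<\delta<\omega_1$. In $M$, list the dense open subsets of $\P$ which lie in $V$ as $\langle D_n:n<\omega\rangle$, and proceed as follows. Let $p_0=p$, and let $\alpha_0<\kappa$ be rich for every $p_0(i)$. Suppose $\alpha_n$ is rich for every $p_n(i)$. Choose a sequence $\langle p_n^k:k<\omega\rangle\in H_\lambda^V$ of extensions of $p_n$ in $D_n$, such that $p_n^k$ forces $b(x_i\res\alpha_n)=k$ for all $i$. Then choose $m$ so that $\alpha_{n+1}=j(e)_\kappa(m)$ is rich for all the trees $p_n^k(i)$, and put
\[p_{n+1}=p_n^{2m+y(n)}.\]
Let $g\in M$ be generated by the $p_n$.

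In $V$, define a partial function $\pi:2^{<\omega_1}\to2^\omega$ as follows. Given $s\in2^\delta$, start with $\beta_0=\alpha_0$. If $b(s\res\beta_n)=2m+\epsilon$ with $m<\omega$ and $\epsilon<2$, let $\pi(s)(n)=\epsilon$ and $\beta_{n+1}=e_\delta(m)$. By construction, $j(\pi)(x_i)=y$ for all $i$. Also fix $w\in V$ with $j(w)(y)=\langle x_i:i<\theta\rangle$.

Call $\sigma:\theta\to2^\delta$ \emph{self-coding} if there is a real $y_\sigma$ such that $\sigma=w(y_\sigma)$ and $\pi(\sigma(i))=y_\sigma$ for all $i$. Such a $\sigma$ is determined by any one of its coordinates. Given $D=j(d)(y)$, build a fusion sequence in $V$ with $F_\delta=\theta$. At stage $\delta$ apply the second case of Lemma \ref{lem:step} to all self-coding $\sigma:\theta\to2^\delta$ which fit the current condition, with $D_\sigma=d(y_\sigma)$. Again $g$ contains such a fusion $q$. In $M$, the function $\sigma_q=\langle x_i:i<\theta\rangle$ is self-coding with real $y$. Hence $q^*\in j(d)(y)=D$.
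\end{proof}

\section{Ideal extenders and iteration}\label{sec:ideal}

To apply Lemma \ref{lem:derived}, we need the generic filter to be visible in the extender. We arrange this by recording it in an iterated ultrapower.

Let $W$ be an inner model in which a poset $\Q$ forces that $\dot U$ is a $W$-normal ultrafilter with well-founded ultrapower. An \emph{iteration} of $W$, or of $H_\chi^W$ for large regular $\chi$, takes ultrapowers by generic interpretations of the images of $\dot U$ at successor steps, and direct limits at limit steps. The generic filters may come from any generic extension of the universe. We include the standard iterability argument; compare \cite[\S3.1]{Wo}.

\begin{lemma}\label{lem:iterable}
All iterates of $W$ are well-founded.
\end{lemma}

\begin{proof}
Otherwise let $(\gamma,\chi,\eta)$ be lexicographically least such that, in some generic extension, a $\gamma$-th iterate of $H_\chi^W$ is ill-founded below the image of $\eta$. The existence of such an iteration is $\Sigma^1_1$ in a code for $(H_\chi^W,\gamma)$. So the triple is definable in $W$ from $\Q$ and $\dot U$, using collapse forcing, and this definition is correct in every well-founded iterate.

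Regard the iteration as acting on $W$, with maps $i_{\alpha\beta}$. By minimality $W_\alpha$ is well-founded for $\alpha<\gamma$. Successor steps preserve well-foundedness, so $\gamma$ is a limit. Choose $\alpha<\gamma$ and $\eta'<i_{0\alpha}(\eta)$ with $i_{\alpha\gamma}(\eta')$ in the ill-founded part. The tail of the iteration has some length $\gamma'\leq\gamma$, and gives $W_\alpha$ the triple $(\gamma',i_{0\alpha}(\chi),\eta')$. This is smaller than $i_{0\alpha}(\gamma,\chi,\eta)$, contradicting elementarity.
\end{proof}

\begin{lemma}\label{lem:ideal}
A successor cardinal $\kappa$ is ideally strong on $\IA$ if and only if it is generically strong on $\IA$ and $2^{<\kappa}=\kappa$.
\end{lemma}

\begin{proof}
Suppose a $\lambda$-witness $j$ comes from an ideal extender. Its ultrapower uses functions with domains of size $\kappa$, so $j[\kappa^+]$ is cofinal in $j(\kappa^+)$. If $\nu>\kappa$, then $j\res\kappa^+\in M$ by Lemma \ref{lem:basic}(2). Since $\kappa^+<j(\kappa)$, this contradicts the regularity of $j(\kappa^+)$ in $M$.

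Conversely, assume $\nu=\kappa$, and let $\Q$ force that $j_0:V\to W$ is a reduced $\lambda$-witness with sequence $z$. Let $\dot U$ name the normal ultrafilter derived from $j_0$. Since $\kappa$ is not measurable, there is $X\subseteq\kappa$ such that the trivial condition does not decide $X\in\dot U$. We iterate $W$ using $j_0(\Q)$ and $j_0(\dot U)$, and write $\kappa_\alpha$ for the critical points. Fix a large regular $\chi$, and a cardinal $\eta\geq|\Q|$ which is forced to bound the size of $j_0(H_\chi)$.

We claim that $\kappa_\xi=\xi$ whenever $\xi>\eta$ is a cardinal of $V$, whichever generic filters are used. Given $\alpha<\xi$, force with $\Q$ and then with $\Col(\omega,\alpha+\eta)$, so that $\omega_1\leq\xi$. By Lemma \ref{lem:iterable}, the codes for the heights of $\alpha$-th iterates of $j_0(H_\chi)$ form a $\Sigma^1_1$ set of well-orders. These heights are therefore bounded below $\xi$, and by absoluteness $\kappa_\alpha<\xi$ in all extensions. The sequence of critical points is increasing and continuous, so the claim follows.

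Take $\Lambda=\aleph_\Lambda>\eta$ and let $\R=\Q\times\Col(\omega,\Lambda)$. In $V$, assign distinct cardinals $\xi_r\in(\eta,\Lambda)$ to the conditions $r\in\R$. Let $G\subseteq\R$ be generic. In $V[G]$, both $\Lambda$ and $j_0(H_\chi)$ are countable. So we can build an iteration of length $\Lambda$, choosing each generic filter below any condition we like. At stage $\xi_r$, put the image of $X$ into the ultrafilter if and only if $r\in G$. Then $j=i_{0\Lambda}\circ j_0$ satisfies $j(\kappa)=\Lambda$ and
\begin{equation}\label{eq:code}
\xi_r\in j(X)\iff r\in G.
\end{equation}

Let $E$ be the $(\kappa,\Lambda)$-extender derived from $j$. Its ultrapower is well-founded, and it includes $j(H_\kappa)$ because $|H_\kappa|=\kappa$. The iteration fixes $z$, so $z\in j(H_\kappa)$. Thus the ultrapower by $E$ is a $\lambda$-witness. Choose a name $\dot E$ which is forced to be such an extender. By \eqref{eq:code}, the map of Lemma \ref{lem:derived} has dense range. The derived ideal extender is therefore as required.
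\end{proof}

\section{Destroying generic embeddings}\label{sec:destroy}

In this section the universe is a set-generic extension of $K$, the mouse $\pistol$ does not exist, and $\kappa$ is strong in $K$.

\subsection{Restrictions to the core model}

Let $\Phi=({}^\kappa V_\kappa)^K$. Let $S$ be the set of $\delta<\kappa$ which are the critical point of an extender of $K$ whose ultrapower includes $V^K_{\delta+2}$. By (K3), $\kappa$ itself carries such an extender. Let $E^*$ be the first one, with ultrapower $i^*:K\to K^*$. By (K2), $\kappa\notin i^*(S)$, whereas $\kappa\in i_E(S)$ for every later extender $E$ with critical point $\kappa$. In particular $\kappa\setminus S$ is stationary in $K$.

The next lemma is in the spirit of Gitik's use of the core model to restrict extensions of filters \cite{Gi}.

\begin{lemma}\label{lem:K}
Let $j:V\to M$ be a generic embedding with critical point $\kappa$.
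\begin{enumerate}
\item $K$ and $K^M$ have the same $V_{\kappa+1}$.
\item If $\delta\in j(C)$ for every club $C\subseteq\kappa$ in $K$, then $\delta$ is regular in $K^M$.
\item The map $\varphi\mapsto j(\varphi)(\kappa)$, for $\varphi\in\Phi$, does not belong to $M$.
\item There is $\lambda_0$, independent of $j$, such that $H_{\lambda_0}^K\subseteq M$ implies $\kappa\in j(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (K1) and (K3), $j\res K$ is the map of an iteration with models $K_\alpha$, extenders $E_\alpha$, maps $i_{\alpha\beta}$, and increasing critical points $\mu_\alpha$, where $\mu_0=\kappa$. This gives (1).

(2) The ordinal $\delta$ is closed under $j(f)$ for each $f:[\kappa]^{<\omega}\to\kappa$ in $K$. In particular it is a limit of measurable cardinals of $K^M$. Each $\mu_\alpha$ is regular in $K^M$, so suppose $\delta$ is not one of them. Let $\alpha=\{\beta:\mu_\beta<\delta\}$. For $\beta<\alpha$, the generators of $E_\beta$ lie below the first measurable of $K_{\beta+1}$ above $\mu_\beta$. So they are never moved later, and they lie below $\delta$. Hence $\delta=i_{0\alpha}(f)(a)$ for some $f\in K$ and finite $a\subseteq\delta$. The rest of the iteration fixes $\delta$ and $a$, so $\delta=j(f)(a)$. This contradicts the closure of $\delta$.

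(3) Let $\gamma=\kappa+o^{K_1}(\kappa)+1$. By (K2), all critical points after the first exceed $\gamma$. So $o^{K^M}(\kappa)=o^{K_1}(\kappa)$, and $j\res K$ and $i_{01}$ have the same derived $(\kappa,\gamma)$-extender $E$. In particular $E\in K$, and $E$ depends only on $E_0$. The map in (3) computes $E$, by means of the functions
\[\delta\mapsto x\cap[\delta+o(\delta)+1]^{<\omega}\qquad(x\subseteq[\kappa]^{<\omega},\ x\in K).\]
So it is enough to show that $E\notin M$.

The restriction $i_{01}\res K_1$ embeds $K_1$ into the iterable model $\Ult(K_1,i_{01}(E_0))$. Copy the iteration from $K_1$ to $K^M$ along this embedding. The copied critical points exceed $i_{01}(\kappa)$, so the last copy map $\sigma$, whose domain is $K^M$, agrees with $i_{01}$ on $V_{\kappa+1}^K$. Thus $E$ is also derived from $\sigma$. It follows that $N=\Ult(K^M,E)$ is well-founded. The factor map fixes the ordinals below $\gamma$ and sends $o^N(\kappa)$ to $\sigma(o\res\kappa)(\kappa)=o^{K_1}(\kappa)<\gamma$. Hence $o^N(\kappa)=o^{K^M}(\kappa)$. But if $E$ were in $M$, then (K2) and (K3), applied in $M$ to the map $K^M\to N$, would give $o^N(\kappa)<o^{K^M}(\kappa)$.

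(4) If $\kappa\notin j(S)$, then $E_0$ is $E^*$ or precedes it. This leaves only a set of possibilities for $E$. Choose $\lambda_0$ so that they all lie in $H_{\lambda_0}^K$, and use $E\notin M$.
\end{proof}

\subsection{Closed forcing}

If $G\subseteq\Col(\omega,{<}\kappa)$ is $K$-generic, then $K[G]$ satisfies GCH and $\kappa=\omega_1$. The strongness embeddings of $K$ lift to generic embeddings of $K[G]$, so $\omega_1$ is generically strong there \cite{Cl}.

\begin{theorem}\label{thm:closed}
In $K[G]$ there are two countably closed $\omega_2$-c.c.\ posets, one ${<}\omega_1$-compact and the other locally small, each of which forces that $\omega_1$ is not generically measurable.
\end{theorem}

\begin{proof}
The first is Hechler forcing at $\omega_1$. Its conditions are pairs $(s,f)$ with $s\in\omega_1^{<\omega_1}$ and $f:\omega_1\to\omega_1$. To extend, one increases $f$ pointwise and lengthens $s$ by values at least those of the old $f$. A countable centered set has a lower bound, given by the union of the stems and the supremum of the functions. Conditions with the same stem are compatible, so CH gives the $\omega_2$-c.c.

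The limit ordinals closed under the generic function form a club $C$ which is contained, apart from a bounded set, in each club of $K$. The set $\{\delta<\kappa:\mathrm{cf}^K(\delta)=\omega\}$ remains stationary. So if $j$ were a generic embedding of the extension with critical point $\kappa$, some $\delta>\kappa$ in $j(C)$ would be singular in $K^M$. This contradicts Lemma \ref{lem:K}(2).

A condition in the second poset is a pair $(\psi,\langle c_\varphi:\varphi\in a\rangle)$ such that:
\begin{itemize}
\item $\psi$ is a countable function from sequences in $V_\kappa^K$ to $V_\kappa^K$;
\item $a\subseteq\Phi$ is countable, and each $c_\varphi$ is a closed bounded subset of $\omega_1$;
\item $\psi(\varphi\res\delta)=\varphi(\delta)$ whenever $\varphi\in a$ and $\delta\in c_\varphi$.
\end{itemize}
To extend, one enlarges $\psi$ and $a$ and end-extends the $c_\varphi$. Say that a condition with $a\neq\emptyset$ has \emph{height} $\eta$ if every $c_\varphi$ has maximum $\eta$, the $\varphi\res\eta$ are pairwise distinct, and the sequences in $\dom(\psi)$ have length at most $\eta$. Any condition can be given any large enough height $\eta$, by adding $\eta$ to each $c_\varphi$ and defining $\psi(\varphi\res\eta)=\varphi(\eta)$. A descending $\omega$-sequence of conditions with heights has a lower bound with a height: take the union, and if the heights do not stabilize, perform the same operation at their supremum. So the poset has a countably closed dense subset.

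Two conditions with the same $\psi$ which agree on their common $\varphi$ are compatible. The $\Delta$-system lemma therefore gives the $\omega_2$-c.c. For $X\subseteq\Phi$, the conditions with $a\subseteq X$ form a regular subposet, since restricting the second coordinate to $X$ is a reduction. By the chain condition, every $\omega_1$-sequence of ordinals is added by such a subposet of size $\omega_1$. So the poset is locally small.

It adds a function $\Psi$ such that, for each $\varphi\in\Phi$, we have $\Psi(\varphi\res\delta)=\varphi(\delta)$ for club many $\delta$. A generic embedding $j$ of the extension with critical point $\kappa$ would satisfy $j(\Psi)(\varphi)=j(\varphi)(\kappa)$ for all $\varphi\in\Phi$. Since $\Phi\in M$ by Lemma \ref{lem:K}(1), this contradicts Lemma \ref{lem:K}(3).
\end{proof}

Let $\mathbb M_\kappa\subseteq V_\kappa$ be Mitchell's $\kappa$-c.c.\ poset for making an inaccessible $\kappa$ into $\omega_2$. We use the following property \cite[Lemma 3.8]{Mi}. If $\kappa<\kappa'$ are inaccessible, then $\mathbb M_\kappa$ is a regular subposet of $\mathbb M_{\kappa'}$, and the quotient adds no new subset of $\kappa$ all of whose proper initial segments are in the extension by $\mathbb M_\kappa$.

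\begin{theorem}\label{thm:mitchell}
Let $H\subseteq\mathbb M_\kappa$ be $K$-generic. In $K[H]$, the cardinal $\kappa=\omega_2=2^{\omega_1}$ is generically strong, and $\Add(\omega_2,1)$ forces that it is not generically measurable.
\end{theorem}

\begin{proof}
Each strongness embedding of $K$ lifts to $K[H]$ after forcing with the quotient, so $\kappa$ is generically strong. Let $x\subseteq\kappa$ be Cohen generic over $K[H]$, and suppose $j:K[H][x]\to K^M[H'][x']$ is a generic embedding with critical point $\kappa$. Then $H'\cap\mathbb M_\kappa=H$, and $x=x'\cap\kappa\in K^M[H']$. By Lemma \ref{lem:K}(1), $\kappa$ is inaccessible in $K^M$, and $K[H]$ and $K^M[H]$ have the same subsets of $\kappa$. So all proper initial segments of $x$ are in $K^M[H]$, but $x$ is not. This contradicts Mitchell's lemma.
\end{proof}

\subsection{Uncountable products of Sacks forcing}

Work in $V=K[G]$, where $G\subseteq\Col(\omega,{<}\kappa)$. Here $\omega_1\setminus S$ is stationary. Fix an injection $\ind:2^{<\omega_1}\to\omega_1$. Keeping $\omega_1$ generically strong, we will force the following form of the failure of $\diamondsuit(S)$:
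\begin{equation}\label{eq:escape}
\forall f:\omega_1\to\omega_1\ \ \exists A\in2^{\omega_1}\ \ \forall\delta\in S\quad\ind(A\res\delta)>f(\delta).
\end{equation}

We use a diamond-killing iteration of a familiar kind; compare \cite[Chapter V]{Sh} and \cite{DH}. Let $\Q(f)$ be the tree of all $s\in2^{<\omega_1}$ such that $\ind(s\res\delta)>f(\delta)$ for each $\delta\in S$ with $\delta\leq\dom(s)$. Every node splits, since $S$ consists of limit ordinals. Every node also has extensions of any countable length $\gamma$: only countably many sequences of length at most $\gamma$ are forbidden, and the next $\omega$ bits can be chosen to avoid them all.

For $\alpha\leq\omega_2$, let $\P_\alpha$ consist of the countable partial functions $p$ from $\alpha$ to $2^{<\omega_1}$ such that, for each $\beta\in\dom(p)$, we have $p\res\beta\in\P_\beta$ and $p\res\beta\Vdash p(\beta)\in\Q(\dot f_\beta)$. Here $\dot f_\beta$ is a $\P_\beta$-name for a function from $\omega_1$ to $\omega_1$. The order is coordinatewise extension. The following hold by simultaneous induction on $\alpha$.
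\begin{enumerate}
\item[(P1)] If $p\in\P_\alpha$, $\beta\leq\alpha$, and $r\leq p\res\beta$ in $\P_\beta$, then $r\cup p\res[\beta,\alpha)\in\P_\alpha$.
\item[(P2)] For $\beta<\alpha$ and $\gamma<\omega_1$, densely many $p$ have $p(\beta)$ of length at least $\gamma$.
\item[(P3)] The coordinatewise union of a countable directed set of conditions is a condition, provided that all its coordinates have the same length $\delta\notin S$.
\item[(P4)] Countable intersections of dense open subsets of $\P_\alpha$ are dense.
\end{enumerate}
Indeed, (P1) and (P3) are immediate from the definition. For (P2), decide an extension of $p(\beta)$ using (P4) for $\P_\beta$, and apply (P1). For (P4), apply (P2) and (P3) to a generic filter over a countable $N\prec H_\chi$ with $N\cap\omega_1\notin S$.

Let $\P=\P_{\omega_2}$. We have $|\P_\alpha|\leq\omega_1$ for $\alpha<\omega_2$. Conditions which agree on their common domain are compatible, so $\P$ is $\omega_2$-c.c. We may therefore choose the $\dot f_\beta$ to run through all functions from $\omega_1$ to $\omega_1$ in the final extension. Then $\P$ forces CH and \eqref{eq:escape}.

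We do not try to find the generic for $\P$ inside the target of a witness. Instead we make it generic over the lifted target, and capture it with a second embedding. That embedding is supplied by the next lemma, whose proof uses Magidor's method of partial master conditions \cite{Ma}.

\begin{lemma}\label{lem:second}
Let $c\subseteq\Col(\omega,\omega_2)$ be $V$-generic, and let $g\in V[c]$ be $V$-generic for $\P$. In a generic extension of $V[c]$ there is a generic embedding of $V[g]$, with critical point $\kappa$, whose target contains all reals of $V[c]$.
\end{lemma}

\begin{proof}
Extend $G$ to a $K$-generic $G^*\subseteq\Col(\omega,{<}i^*(\kappa))$ which has $c$ at coordinate $\kappa^+$. Lift $i^*$ to $i:V\to M^*=K^*[G^*]$. Each real of $V[c]$ has a name coded in $V_{\kappa+2}^K$, and so belongs to $M^*$. In particular $g\in M^*$. For $\alpha<\omega_2^V$, the set $i[g\cap\P_\alpha]$ is a countable set of $M^*$, as in Lemma \ref{lem:basic}(2). Since $\kappa\notin i(S)$, its coordinatewise union $m_\alpha$ is a condition by (P3). Moreover $m_\beta\res i(\alpha)=m_\alpha$ for $\alpha\leq\beta$.

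Let $\R=\bigcup_\alpha\{r\in i(\P_\alpha):r\leq m_\alpha\}$. By (P1), any $r\in\R$ has an extension below $m_\beta$ in $i(\P_\beta)$ for all large $\beta$. Since $i$ is continuous at $\omega_2$, each maximal antichain of $i(\P)$ in $M^*$ lies in some $i(\P_\beta)$. So a generic filter on $\R$ generates an $M^*$-generic filter containing all the $m_\alpha$, and $i$ lifts to $V[g]$.
\end{proof}

\begin{lemma}\label{lem:first}
Let $j:V\to M$ be a reduced $\lambda$-witness with $\lambda>\omega_2$. In a further generic extension there are a $V$-generic $g\subseteq\P$, an $M$-generic $h\subseteq j(\P)$, and an $M$-generic $c\subseteq\Col(\omega,\omega_2^M)$, such that $j[g]\subseteq h$ and $g,h\in M[c]$.
\end{lemma}

\begin{proof}
Write $\P'=j(\P)$, with initial segments $\P'_\gamma$ and names $\dot f'_\gamma$. In $M$, fix $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\omega_2^V$. Since $j$ is reduced and CH holds, the $j(\alpha_n)$ are cofinal in $\omega_2^M$. Let $\mathcal T\in M$ be the tree, ordered by inclusion, whose $n$-th level consists of the $V$-generic filters on $\P_{\alpha_n}$ which belong to $M$. It has size $\omega_1$ in $M$.

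An \emph{$n$-map} is an increasing function $k:\alpha_{n+1}+1\to\omega_2^M$ in $M$ such that $k(p):=p\circ k^{-1}\in\P'$ for all $p\in\P_{\alpha_{n+1}}$. The restriction $j\res(\alpha_{n+1}+1)$ is an $n$-map, and for it $k(p)=j(p)$.

For the moment let $h\subseteq\P'$ be any $M$-generic filter. If $t\in\mathcal T$ is on level $n$ and $k$ is an $n$-map with $k[t]\subseteq h$, let $Y(t,k)$ be the set of immediate successors $t'$ of $t$ such that
\[k[t']\text{ has a lower bound }q\in\P'_{k(\alpha_{n+1})}\text{ with }q\res k(\alpha_n)\in h.\]
The following claim plays the role of a completeness system in the sense of \cite{Sh}. It lets us define a forcing in $M[h]$ without knowing which maps come from $j$.

\begin{claim}\label{claim:fip}
For fixed $t$, the sets $Y(t,k)$ generate a proper filter $\mathcal F_t$ on the immediate successors of $t$.
\end{claim}

\begin{proof}
Fix $n$-maps $k_l$ with $k_l[t]\subseteq h$, for $l<L<\omega$. Work in $M$. For $\alpha_n\leq\beta\leq\alpha_{n+1}$, a \emph{position at $\beta$} is a tuple $(u,r,\langle q_l:l<L\rangle)$ such that:
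\begin{itemize}
\item $u\supseteq t$ is a $V$-generic filter on $\P_\beta$;
\item $q_l\in\P'_{k_l(\beta)}$ is a lower bound of $k_l[u]$;
\item $r\in\P'$, and $r\leq q_l\res k_l(\alpha_n)$ for all $l$.
\end{itemize}
Positions are extended by enlarging the filter and strengthening the conditions. Any one of the conditions can be strengthened into a given dense subset of its poset. For $r$ this is clear. For $q_l$, first copy $r$ below $k_l(\alpha_n)$, then enter the dense set, and then copy the result below $k_l(\alpha_n)$ back into $r$, using (P1).

We prove the following by induction on $\beta$. \emph{Given a position at $\alpha\leq\beta$ with filter $u$, and $p\in\P_\beta$ with $p\res\alpha\in u$, there is an extension at $\beta$ whose filter contains $p$.}

For the step to $\beta+1$, we may assume by induction that $\alpha=\beta$. Strengthen the position so that each $q_l$ decides $\dot f'_{k_l(\beta)}(\kappa)$. In $M$, only countably many dense subsets of $\Q(\dot f_\beta^u)$ come from $V[u]$, and every node of this tree splits. So there are uncountably many $V[u]$-generic branches $A\in2^\kappa$ extending $p(\beta)$. Choose one with $j(\ind)(A)$ above all the decided values. Let $u'$ be the generic filter on $\P_{\beta+1}$ given by $u$ and $A$, and put $q_l'=q_l\cup\{(k_l(\beta),A)\}$. This is a condition. The requirement at $\kappa$ holds by the choice of $A$. The requirements below $\kappa$ hold because, for each $p'\in u'$, the function $k_l(p')$ is a condition and $q_l\leq k_l(p'\res\beta)$.

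Now let $\beta>\alpha$ be a limit. Take a countable $N\prec H_\chi^M$ containing all the data, including $H_\lambda^V$, with $\delta=N\cap\omega_1^M\notin j(S)$. Choose $\alpha=\beta_0<\beta_1<\cdots$ cofinal in $\beta$, and list the dense subsets of $\P_\beta$ which lie in $V$ as $\langle D_m:m<\omega\rangle$. We build successive extensions in $N$, at $\beta_m$ and with filter $u_m$, and conditions $p=p_0\geq p_1\geq\cdots$ with $p_m\res\beta_m\in u_m$. At step $m$, use the genericity of $u_m$ to find $p_{m+1}\leq p_m$ in $D_m$ with $p_{m+1}\res\beta_m\in u_m$. Then apply the induction hypothesis in $N$ to $p_{m+1}\res\beta_{m+1}$. By (P2) and bookkeeping, also strengthen the positions so that each coordinate which appears in one of the $L+1$ sequences of conditions has length tending to $\delta$.

By (P3), the coordinatewise unions $r'$ and $q'_l$ of these sequences are conditions, and $r'\leq q_l'\res k_l(\alpha_n)$. The $p_m$ generate a $V$-generic filter $u'$ on $\P_\beta$ with $u'\cap\P_{\beta_m}=u_m$. For $p'\in u'$ we have $q_l'\leq k_l(p'\res\beta_m)$ for all $m$, and hence $q_l'\leq k_l(p')$. This completes the induction.

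By (P2) and (P4), $h$ contains a lower bound $r_0$ of $\bigcup_lk_l[t]$. Each $r\leq r_0$ gives a position $(t,r,\langle r\res k_l(\alpha_n):l<L\rangle)$ at $\alpha_n$. So by density there is a position $(t',r',\vec q\,)$ at $\alpha_{n+1}$ with $r'\in h$. Then $t'\in\bigcap_lY(t,k_l)$.
\end{proof}

In $M[h]$ we now define a Laver-type poset $\Lav$. A condition is a set $T\subseteq\mathcal T$ which has a least element, is closed under predecessors above that element, and contains an $\mathcal F_t$-large set of immediate successors of each $t\in T$. The order is inclusion. Two conditions are compatible exactly when they intersect, so antichains have size at most $\omega_1$. A branch of $\mathcal T$ determines the filter of all conditions which contain a tail of it.

We use a rank analysis as in \cite{BD}. Let $\mathcal A\subseteq\Lav$ be a maximal antichain. Give rank $0$ to the nodes in $\bigcup\mathcal A$. Give any other node $t$ the least rank $\xi$ such that its immediate successors of rank less than $\xi$ form an $\mathcal F_t$-positive set. Every node receives a rank. Otherwise, the nodes reachable from an unranked node through unranked nodes would form a condition disjoint from $\bigcup\mathcal A$.

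It remains to choose $h$ together with a generic branch. In a large enough collapse, list the nice $\P'$-names in $M$ for maximal antichains of $\Lav$ as $\langle\dot{\mathcal A}_e:e<\omega\rangle$. By the chain condition, for each $e$ there is $n_e$ such that $\mathcal A_e$ and its rank function are determined by $h\cap j(\P_{\alpha_{n_e}})$.

We construct a branch $\langle t_n:n<\omega\rangle$ of $\mathcal T$, and increasing $M$-generic filters $h_n\subseteq j(\P_{\alpha_n})$ with $j[t_n]\subseteq h_n$. At stage $n$ we are working on some index $e$. For each $e'<e$ we have $n_{e'}\leq n$, and we have selected $T_{e'}\in\mathcal A_{e'}$ with $t_n\in T_{e'}$. If $n\geq n_e$ and $t_n$ has rank $0$ for $\mathcal A_e$, first select $T_e\in\mathcal A_e$ containing $t_n$, and increase $e$ by one.

Let $k=j\res(\alpha_{n+1}+1)$. Choose $t_{n+1}\in Y(t_n,k)$ belonging to all the selected trees. If $n\geq n_e$ and $t_n$ has positive rank for $\mathcal A_e$, choose it of smaller rank. All these requirements depend only on $h_n$. They can be met because, in any generic extension $M[h]$ with $h\supseteq h_n$, they ask for a point in finitely many $\mathcal F_{t_n}$-large sets and at most one positive set. By the definition of $Y(t_n,k)$ and (P1), there is an $M$-generic $h_{n+1}\subseteq j(\P_{\alpha_{n+1}})$ including $h_n\cup j[t_{n+1}]$.

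By the chain condition, $g=\bigcup_nt_n$ is $V$-generic and $h=\bigcup_nh_n$ is $M$-generic. Clearly $j[g]\subseteq h$. Ranks cannot decrease forever, so every $T_e$ is eventually selected. The branch is thus $\Lav$-generic over $M[h]$. Finally, $\P'*\dot\Lav$ has a dense subset of size $\omega_2$ in $M$, so it is absorbed by $\Col(\omega,\omega_2^M)$. This gives $c$.
\end{proof}

\begin{theorem}\label{thm:nosacks}
There is an extension $W$ of $K[G]$ by $\P$ in which $\omega_1$ is generically strong and, for every uncountable $\theta$, the poset $\Sacks(\omega_1,\theta)$ forces that it is not.
\end{theorem}

\begin{proof}
Given a large $\lambda$, take $j,g,h,c$ as in Lemma \ref{lem:first}. Lemma \ref{lem:second}, applied to $M$, $h$ and $c$, gives an embedding $M[h]\to M'$ whose target contains all reals of $M[c]$. The transitive set $H_\lambda^{V[g]}=H_\lambda^V[g]$ is countable in $M[c]$, and hence in $M'$. So the composition $V[g]\to M[h]\to M'$ is a $\lambda$-witness for $V[g]$. Thus for each $\lambda$ some condition of $\P$ forces that a $\lambda$-witness exists. One condition does so for arbitrarily large $\lambda$. Let $W$ be an extension by a generic filter containing it.

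In $W$, take $b$ as in Lemma \ref{lem:color}. For $x\in2^{\omega_1}$ and $\gamma<\omega_1$, find the shortest initial segment of $x$ whose color has the form $(\gamma,u)$, if there is one, and put $\rd(x,\gamma)=u$. If $\alpha\leq\gamma$ is rich for $T$, then for every $u\in H_{\omega_1}$ there is a node of $T$ such that $\rd(x,\gamma)=u$ for all $x$ extending it.

Let $\theta\geq\omega_1$ and $\varphi\in\Phi$, and let $p\in\Sacks(\omega_1,\theta)$ with $\omega_1\subseteq\dom(p)$. Choose $f(\delta)$ rich for $p(\delta)$, and let $A$ be given by \eqref{eq:escape}. Shrinking each $p(\delta)$ separately, we can force
\[\rd(x_\delta,\ind(A\res\delta))=\varphi(\delta)\quad\text{for all }\delta\in S.\]
By density, in the Sacks extension there is a sequence $\langle A_\varphi:\varphi\in\Phi\rangle$ such that each $A_\varphi$ has this property for $\varphi$.

Suppose $j$ is a $\lambda$-witness for that extension, with $\lambda$ large and target $M$. Then this sequence belongs to $M$, and $\kappa\in j(S)$ by Lemma \ref{lem:K}(4). Since $j(A_\varphi)\res\kappa=A_\varphi$, we get
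\[j(\varphi)(\kappa)=j(\rd)\bigl(j(\vec x)_\kappa,\ j(\ind)(A_\varphi)\bigr)\qquad(\varphi\in\Phi).\]
The right side defines a function in $M$, contrary to Lemma \ref{lem:K}(3).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A ${<}\kappa$-compact poset is ${<}\kappa$-closed. Given a condition $p$ and a large $\lambda$, Lemma \ref{lem:basic} provides a reduced $\lambda$-witness whose target contains a $V$-generic filter through $p$. Theorem \ref{thm:liftcompact} and Lemma \ref{lem:transfer} now show that generic strongness on $\IA$ is preserved. Since ${<}\kappa$-closed forcing preserves $2^{<\kappa}=\kappa$, the ideal version follows from Lemma \ref{lem:ideal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sacks}]
Part (1) follows from Theorem \ref{thm:liftsacks} and Lemmas \ref{lem:basic} and \ref{lem:transfer}. Part (2) follows in the same way once we find normal witnesses in the extension by $\Add(\omega_1,1)$.

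This poset is equivalent to the one which adds $c:\omega_1\to H_{\omega_1}$ by countable initial segments. Let $j:V\to M$ be a reduced $\lambda$-witness with sequence $z$, and choose a $V$-generic $c\in M$ extending any given condition. Then $c\cat\langle z\rangle$ is a master condition. Forcing below it lifts $j$ to a $\lambda$-witness $j:V[c]\to M[j(c)]$ with $j(c)(\kappa)=z$. Every element of the target has the form $j(f)(z)=j(f\circ c)(\kappa)$ with $f\in V[c]$, so this witness is normal. By density, normal $\lambda$-witnesses are forced to exist for all $\lambda$.

All the posets involved preserve CH, so Lemma \ref{lem:ideal} gives the ideal versions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Start from the inner model described at the end of Section \ref{sec:K}, and apply Theorems \ref{thm:closed}, \ref{thm:mitchell} and \ref{thm:nosacks}. The models $K[G]$ and $W$ satisfy CH, so $\omega_1$ is ideally strong in both by Lemma \ref{lem:ideal}.
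\end{proof}

\section{Questions}

Theorems \ref{thm:main} and \ref{thm:sacks} give sufficient conditions for preservation. They do not characterize the preserving posets, and in that sense the first question of \cite{CC} is not completely answered.

\begin{question}
Is there a combinatorial characterization of the countably closed posets which preserve the generic strongness of $\omega_1$ over the Levy collapse $K[G]$?
\end{question}

\begin{question}
Suppose that $\omega_1$ is ideally strong and $\diamondsuit^*$ holds. Does $\Sacks(\omega_1,\theta)$ preserve the ideal strongness of $\omega_1$ for every $\theta$?
\end{question}

\begin{question}
What is the consistency strength of CH together with the generic strongness of $\omega_1$ being indestructible by all countably closed $\omega_2$-c.c.\ forcing?
\end{question}

\end{document}
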